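\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Tt}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ind}[1]{\mathbf 1_{\{#1\}}}

\title{The five-site localization of linearly reinforced\\ branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-reinforced branching random walk describes a critical population on
$\ZZ$ whose members are drawn to the sites that earlier generations have
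visited most. For a single walker with linear reinforcement, a theorem of
Tarr\`es states that exactly five sites are visited infinitely often. For the
branching model, which was introduced by Schapira, it was known only that this
number cannot be two or three. We prove that when the offspring law has finite
variance, the whole population is almost surely confined in the end to five
sites, and we describe the growth of the five local times.
\end{abstract}

\section{Introduction}

This paper deals with the long-time behavior of a population of particles on
the integer line which reproduce at random and are attracted by the places
that the population has already visited. The genealogy is that of a critical
branching process conditioned to survive forever. Each newborn particle moves
to one of the two neighbors of its mother's position, and chooses between them
according to the number of visits they have received from all earlier
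generations. The particles thus interact only through the landscape that they
build together. This model was introduced by Schapira \cite{Sch} under the
name \emph{vertex reinforced branching random walk}.

To be precise, let $\mu$ be an offspring law with mean $1$ and variance
$\sigma^2<\infty$, and let $\Tt$ be the associated Kesten tree, that is, the
Bienaym\'e--Galton--Watson tree conditioned to be infinite. Its vertices are
called particles, and the root is placed at $0$. Write $P_n(x)$ for the number
of particles of generation $n$ at site $x$, and set
\[
Z_n(x)=1+\sum_{k\le n}P_k(x),\qquad P_n=\sum_{x\in\ZZ}P_n(x),\qquad
N_n=\sum_{k\le n}P_k .
\]
We call $Z_n(x)$ the \emph{weight} of $x$. Given $\Tt$ and the positions up to
generation $n$, the particles of generation $n+1$ are placed independently: a
child of a particle at $x$ goes to $x\pm1$ with probability
\begin{equation}\label{e:rule}
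\frac{Z_n(x\pm1)}{D_n(x)},\qquad\text{where }D_n(x)=Z_n(x-1)+Z_n(x+1).
\end{equation}
Let $\Rr$ be the set of visited sites, and $\Rr'$ the set of sites which are
visited infinitely often.

When $\sigma=0$ the tree is a half-line, and we recover the vertex-reinforced
random walk of Pemantle \cite{Pem92}. Pemantle and Volkov \cite{PV} proved that
its range is finite, that $|\Rr'|\ge5$, and that $|\Rr'|=5$ with positive
probability. Tarr\`es \cite{T04} then established their conjecture; see also
\cite{T11} for a shorter proof.

\setcounter{theorem}{-1}
\begin{theorem}[\cite{PV,T04}]\label{t:0}
If $\sigma=0$, then almost surely $\Rr$ is finite and $|\Rr'|=5$.
\end{theorem}

There is a large literature on the extensions of this result to other graphs
and other weight functions, of which we mention only \cite{Vol,BT,BSS,CT}. Much
less is known in the presence of branching. Schapira \cite{Sch} considers a
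general non-decreasing function of the local time as the weight, and expects
that critical branching does not alter the behavior of the walk. For
reciprocally summable weights, he proves that the range is finite and that
$|\Rr'|=2$ with positive probability. For all other weights, and in particular
for the linear one in \eqref{e:rule}, his result is that $|\Rr'|\notin\{2,3\}$
almost surely; even the finiteness of the range is left open. Our purpose is to
settle the linear case.

\begin{theorem}\label{t:main}
Assume that $0<\sigma^2<\infty$. Almost surely, $\Rr$ is finite and there exist
$z\in\ZZ$ and $\alpha\in(0,1)$ such that
\[ \Rr'=\{z-2,z-1,z,z+1,z+2\}. \]
Moreover, as $n\to\infty$,
\[
\frac{\bigl(Z_n(z-1),Z_n(z),Z_n(z+1)\bigr)}{N_n}\to\frac{(\alpha,1,1-\alpha)}2,
\qquad
\frac{\bigl(\log Z_n(z-2),\log Z_n(z+2)\bigr)}{\log N_n}\to(\alpha,1-\alpha).
\]
\end{theorem}

The proof of Theorem \ref{t:0} rests on two features of a single path. It
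crosses each edge equally often in the two directions, up to one unit, and it
admits a monotone coupling, which Tarr\`es uses to rule out unstable
configurations. Neither is available here. The two crossing numbers of an edge
may differ by an amount of order $\sqrt{N_n}$, which can exceed the crossing
numbers themselves. Distant groups of sites may also be fed simultaneously by
families which hardly communicate.

Our approach is to attach a clock to each site, which measures the number of
jumps from this site relative to its reversible measure. A many-to-one formula
reduces the study of these clocks to that of a single line of descent, the
spine, in the manner of \cite{LPP}. Since the conductances seen by the spine
can only increase, a resistance argument shows that the time left on every
clock after generation $n$ is at most of order $1/N_n$. This bound makes the
imbalance between crossing numbers harmless. We can then use the logarithmic
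identities of \cite{T04,T11}, whose ingredients were adapted to branching walks
in \cite{Sch}, to show that the weights concentrate on finitely many groups of
three sites, which we call cores.

The main difficulty is to exclude the coexistence of several cores. If two of
them exchange few particles, then one of them is starved with positive
probability. If they exchange many, then their coexistence requires their
clocks to run out together. A Lyapunov--Perron estimate (see \cite{Cop}) shows
that the time left on these clocks is then predictable with great accuracy. We
contradict this by slightly changing the offspring law at two sites. The
principle that noise drives a process away from unstable equilibria goes back
to \cite{Pem90}; here the relevant noise comes from the branching, and not from
the jumps.

The paper is arranged as follows. Section 2 describes the construction of the
process and shows that its range is finite. In Section 3, we use the spine to
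bound the clocks, and in Section 4 we deduce the decomposition into cores.
Section 5 rules out a degenerate core, which would correspond to six sites.
Finally, we prove in Section 6 that the core is unique, which yields Theorem
\ref{t:main}.

\section{Construction of the process and finiteness of its range}

We assume from now on that $0<\sigma^2<\infty$. The tree $\Tt$ has normal and
special vertices, and its root is special. A normal vertex has offspring law
$\mu$, and its children are normal. A special vertex has offspring law
$\hat\mu(j)=j\mu(j)$, with mean $1+\sigma^2$; one of its children, chosen
uniformly, is special and the others are normal. The special vertices form the
\emph{spine}. These marks play no role in the motion. We use the following
classical facts, for which we refer to \cite{Kes,LPP,AN}.
\begin{enumerate}[label=(K\arabic*)]
\item The process $(P_n)$ is a submartingale with mean $1+\sigma^2n$.
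\item Given the first $n$ generations without their marks, the special vertex
of generation $n$ is uniformly distributed in this generation. In the unmarked
filtration, $(1/P_n)$ is a supermartingale. Its mean is the probability that a
tree of normal vertices reaches generation $n$, which is $O(1/n)$.
\item The ratio $P_n/n$ converges in law to a gamma variable.
\item For fixed $a,b>0$, the probability that $\lfloor an\rfloor$ independent
trees of normal vertices have at most $bn^2$ vertices in all has a positive
limit. (Apply Donsker's theorem to the \L ukasiewicz walk.)
\end{enumerate}
In particular, by Doob's inequalities,
\begin{equation}\label{e:minmax}
\PP\Bigl[\max_{k\le n}P_k>Mn\Bigr]\le C/M,\qquad
\PP\Bigl[\min_{k\ge n}P_k<n/M\Bigr]\le C/M .
\end{equation}

Let $\FF_n$ be generated by the marked tree and the positions up to generation
$n$, and let $\HH_n$ contain in addition the marked tree up to generation
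$n+1$. Stopping times refer to $(\FF_n)$ unless stated otherwise. We write
$\Delta a_n=a_{n+1}-a_n$, and we drop the time index when no confusion can
arise. The edge $\{x,x+1\}$ is called \emph{edge $x$}. Let $C_n(x)$ be the
number of children of the particles of generation $n$ located at $x$, and
define
\[
c_n(x)=Z_n(x)Z_n(x+1),\qquad \pi_n(x)=Z_n(x)D_n(x),\qquad
\rho_n(x)=\frac{C_n(x)}{\pi_n(x)} .
\]
Thus \eqref{e:rule} is the transition rule of the walk with conductances $c_n$,
and $\pi_n$ is its reversible measure. We think of $\rho_n(x)$ as the increment
of a clock at $x$, and of
\[ r_n(x)=\sum_{k\ge n}\rho_k(x) \]
as the time left on this clock. For a set $B$ of sites, $P_n(B)$, $C_n(B)$ and
$\pi_n(B)$ denote the corresponding sums.

Let $J_n(x,y)$ be the number of particles of generations at most $n$ which
jumped from $x$ to its neighbor $y$. Given $\HH_n$, the increment
$\Delta J_n(x,y)$ is binomial with mean $Z_n(x)Z_n(y)\rho_n(x)$. Hence the
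compensator of the net flux $J_n(x,x+1)-J_n(x+1,x)$ is
\begin{equation}\label{e:Phi}
\Phi_n(x)=\sum_{k<n}c_k(x)\bigl(\rho_k(x)-\rho_k(x+1)\bigr).
\end{equation}
Counting the particles in $B=(-\infty,x]$ gives
\begin{equation}\label{e:cons}
J_n(x,x+1)-J_n(x+1,x)=P_0(B)-P_n(B)+\sum_{k<n}\bigl(C_k(B)-P_k(B)\bigr).
\end{equation}

Our first result follows the strategy of \cite{PV}, which is based on P\'olya
urns. We use the maximal inequality for i.i.d.\ nonnegative variables, namely
$\PP[\sup_j(\xi_1+\dots+\xi_j)/j>A]\le\EE[\xi_1]/A$.

\begin{lemma}\label{l:range}
The range $\Rr$ is almost surely finite.
\end{lemma}

\begin{proof}
By symmetry, it is enough to bound $\Rr$ from above. Let $\tau$ be the first
generation which visits a given positive site, and shift the labels so that
this site is $0$. It suffices to show that, given $\FF_\tau$, the probability
that site $4$ is never visited is bounded below by a positive constant.

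Set $A=\lceil40(1+\sigma^2)\rceil$ and $\eta=1/(22A^2)$, and let $K$ be a large
integer depending only on $A$. Consider the modified process in which the first
$A^2K$ jumps out of $1$ go to $0$, and all jumps out of $3$ go to $2$. For the
true process, a forced jump of the first kind has probability at least $1/2$,
and one of the second kind has probability at least $\exp(-1/Z_k(2))$. The
probability of interest is therefore at least $2^{-A^2K}$ times the mean of
$\exp(-H_\infty)$ for the modified process, where
$H_k=\sum_{j<k}C_j(3)/Z_j(2)$. We show that $H_\infty\le100A$ with probability
at least $1/2$.

Let $k_0$ be the first $k$ such that $\sum_{j\le k}C_j(1)>A^2K$. If
$k_0=\infty$ then $H_\infty=0$; otherwise $Z_{k_0}(2)=Z_{k_0}(3)=1$. Put
$a_k=Z_k(2)/D_k(1)$. From time $k_0$ on, the processes
\[
a_k\e^{-H_k},\qquad \frac{Z_k(3)}{D_k(2)},\qquad
Z_k(3)\exp\Bigl(-\sum_{j<k}\frac{C_j(2)}{Z_j(1)}\Bigr)
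\]
are nonnegative $(\HH_k)$-supermartingales. Indeed, the proportion of a color
in a P\'olya urn remains a martingale when balls are drawn in batches. Forced
jumps to $0$, and arrivals at $0$ or $1$ from the left, can only decrease the
two ratios. Arrivals at $2$ from $3$ increase the mean of $a_k$ by at most
$a_kC_k(3)/Z_k(2)$. The third claim is immediate from \eqref{e:rule}.

With probability at least $1/2$, the following hold simultaneously.
\begin{enumerate}[label=(\alph*)]
\item $\sum_{j\le k}C_j(y)\le A(Z_k(y)-1)$ for all $k$ and $y\in\{0,1,2,3\}$.
\item $J_k(1,2)\le10\eta\sum_{j<k}C_j(1)$ whenever $a_j\le\eta$ for
$k_0\le j<k$.
\item The three supermartingales never exceed ten times their initial values.
\end{enumerate}
Here (a) and (b) each fail with probability at most $1/10$, by the maximal
inequality applied to dominating i.i.d.\ variables of law $\hat\mu$ and
Bernoulli$(\eta)$ respectively, and (c) fails with probability at most $3/10$.

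On this event, (a) gives $Z_{k_0}(1)>AK+1$, and then $Z_{k_0}(0)>K$. By (c), we
have $a_k\le10\e^{H_k}/K$ and $Z_k(3)\le20Z_k(1)/K$. Suppose that $a_j\le\eta$
for $k_0\le j<k$. Then for $k_0\le j\le k$ and $K$ large,
\[
Z_j(2)\le1+10\eta AZ_j(1)+AZ_j(3)\le11\eta AZ_j(1)=Z_j(1)/(2A).
\]
By (a) and summation by parts, $\sum_{i<j}C_i(2)/Z_i(1)\le\frac12\log Z_j(2)$,
so that $Z_j(3)^2\le100Z_j(2)$ by (c). A second summation by parts gives
$H_k\le100\sum_jC_j(3)/Z_j(3)^2\le100A$. Hence $a_k\le10\e^{100A}/K\le\eta$ for
$K$ large, and we conclude by induction.
\end{proof}

The maximal inequality also shows that, almost surely,
\begin{equation}\label{e:lln}
\sum_{k\le n}C_k(x)=O(Z_n(x)),\qquad\text{and hence}\qquad Z_n(x)=O(D_n(x)).
\end{equation}
Let $\zeta_L$ be the first generation $n$ at which a site outside $[-L,L]$ is
visited, or $Z_n(x)>LD_n(x)$ for some $x$. Then $\PP[\zeta_L=\infty]\to1$ as
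$L\to\infty$. Constants are allowed to depend on $\mu$ and $L$.

We write $A_k=O^*(k^a)$ if, for every $L$, there are $C,\theta>0$ such that
\[
\PP\Bigl[\zeta_L=\infty,\ \max_{n\le k\le2n}|A_k|>Mn^a\Bigr]\le CM^{-\theta}
\qquad\text{for }1\le M\le n .
\]
A union bound over dyadic blocks then shows that, for every $\delta>0$, we have
$A_k=O(k^{a+\delta})$ almost surely, and also
\[ |A_k|\le\Xi_n\,k^a(k/n)^\delta\qquad\text{for all }k\ge n . \]
Here and below, $\Xi_n$ denotes a tight sequence of random variables and
$\delta$ an arbitrarily small exponent. Both may change from line to line.

\begin{lemma}\label{l:basic}
We have $P_k^{\pm1}=O^*(k^{\pm1})$ and $N_k^{\pm1}=O^*(k^{\pm2})$. Each of the
following is $O^*(k)$:
\begin{gather*}
J_k(x,y)-\sum_{j<k}Z_j(x)Z_j(y)\rho_j(x),\qquad Z_k(x)-\sum_{j<k}C_j(x),\\
J_k(x,x+1)-J_k(x+1,x),\qquad\Phi_k(x).
\end{gather*}
\end{lemma}

\begin{proof}
The first claims follow from \eqref{e:minmax}. The first displayed quantity is
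a martingale with variance at most $\EE[N_k]=O(k^2)$. For any set $B$, the sum
$\sum_{j<k}(C_j(B)-P_j(B))$ splits into two parts. The normal particles
contribute a martingale with variance $O(k^2)$, and the special ones an
increasing process with mean at most $\sigma^2k$. We conclude by Doob's
inequality and \eqref{e:cons}.
\end{proof}

\section{A many-to-one formula and a bound on the clocks}

Let $\tau$ be a stopping time, and let $\Tt^*$ be the subtree rooted at the
special vertex of generation $\tau$. We use the notation $P^*_k$, $P^*_k(x)$,
$C^*_k(x)$ for the particles of $\Tt^*$ only, and set
$\rho^*_k(x)=C_k^*(x)/\pi_k(x)$. The weights and $\pi_k$ still take all
particles into account. Let $X^*_k$ be the position of the spine, and let
$\FF^+_\tau$ be generated by $\FF_\tau$ and the genealogical trees of the
normal particles of generation $\tau$. Given $\FF_\tau^+$, the tree $\Tt^*$ is
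a Kesten tree. The main result of this section is the following.

\begin{proposition}\label{p:clock}
There are $C,\theta>0$ such that the following hold for all $x$ and
$1\le M\le n$.
\begin{enumerate}
\item $\PP\bigl[\zeta_L=\infty,\ \sum_{k=\tau+n}^{\tau+2n}\rho^*_k(x)>M/n^2
\mid\FF^+_\tau\bigr]\le CM^{-\theta}$.
\item If $Z_\tau(X^*_\tau)\ge n^2$, then the same bound holds for
$\sum_{k\ge\tau}\rho_k^*(x)$.
\end{enumerate}
Moreover $r_k(x)=O^*(k^{-2})$, and so almost surely
\begin{equation}\label{e:sum}
\sum_kk^a\rho_k(x)<\infty\qquad\text{for every }a<2 .
\end{equation}
\end{proposition}

We start with an estimate along a single line of descent.

\begin{lemma}\label{l:line}
Condition on $\FF_\tau$ and on the whole marked tree, and suppose that
$\tau<\zeta_L$. Let $(X_j)_{\tau\le j\le\tau+n}$ be the positions along a given
line of descent, with $Z_\tau(X_\tau)\ge w$. Fix a site $x$, and let $h_j(y)$
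be the sum of $1/c_j(e)$ over the edges $e$ which separate $X_\tau$ from both
$x$ and $y$. Then, with $k=(\tau+n)\wedge\zeta_L$,
\[
\EE\Bigl[h_k(X_k)+\sum_{\tau\le j<k}\frac{\Ind{X_j=x}}{\pi_j(x)}\Bigr]
\le\frac{Ln}{w^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:rule}, the conditional mean of $h_j(X_{j+1})-h_j(X_j)$ is
$(\Ind{X_j=X_\tau}-\Ind{X_j=x})/\pi_j(X_j)$. Conductances increase, so
$h_{j+1}\le h_j$. Finally $h_\tau(X_\tau)=0$, and $\pi_j(X_\tau)\ge w^2/L$ for
$j<\zeta_L$.
\end{proof}

Since the motion ignores the marks, (K2) yields the \emph{many-to-one formula}
\begin{equation}\label{e:m21}
\EE\Bigl[\frac1{P_k^*}\sum_yP^*_k(y)g_k(y)\Bigm|\FF^+_\tau\Bigr]
=\EE\bigl[g_k(X_k^*)\bigm|\FF^+_\tau\bigr].
\end{equation}
It holds for every $g_k\ge0$ which depends only on $\FF_\tau^+$ and on the
unmarked genealogy and positions up to generation $k$.

\begin{lemma}\label{l:window}
Conditionally on $\FF^+_\tau$, the following hold.
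\begin{enumerate}
\item The probability that $\zeta_L=\infty$ and that $Z_k(X_k^*)<w$ for all
$k\in[\tau+p,\tau+2p)$ is at most $C\sqrt w/p$.
\item If $Z_\tau(X^*_\tau)\ge w$, then the probability that $\zeta_L=\infty$ and
$\sum_{k=\tau}^{\tau+n}\rho_k^*(x)>n^2/(\varepsilon w)^2$ is at most
$C\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A site receives fewer than $w$ visits during the generations at which its
weight is less than $w$. By \eqref{e:m21}, the mean number of $k\in[\tau+p,
\tau+2p)$ such that $k<\zeta_L$, $Z_k(X^*_k)<w$ and $P_k^*\ge\sqrt w$ is thus
at most $(2L+1)\sqrt w$. We apply Markov's inequality and \eqref{e:minmax}.

(ii) The conditional mean of $C_k^*(x)$ is at most $(1+\sigma^2)P^*_k(x)$. By
\eqref{e:m21} and Lemma \ref{l:line} applied to the spine,
\[
\EE\Bigl[\sum_{k=\tau}^{\tau+n}\Ind{k<\zeta_L}\frac{\rho^*_k(x)}{P^*_k}
\Bigm|\FF^+_\tau\Bigr]\le\frac{Cn}{w^2}.
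\]
Outside an event of probability $C\varepsilon$, this sum is at most
$n/(\varepsilon w^2)$, and $P^*_k\le n/\varepsilon$ for all its terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:clock}]
(i) Put $\varepsilon=M^{-1/10}$, which we may assume small, and
$p=\lceil\varepsilon n\rceil$, $w=\varepsilon^4n^2$. We work on
$\{\zeta_L=\infty\}$ and discard events of probability $C\varepsilon$. By Lemma
\ref{l:window}(i), there is a first $\tau'\in[\tau+p,\tau+2p)$ with
$Z_{\tau'}(X^*_{\tau'})\ge w$. By (K1) and (K2), the normal particles of
$\Tt^*$ in generation $\tau+2p$ have no descendants in generation $\tau+n$. All
particles of $\Tt^*$ from that generation on therefore descend from the special
vertex of generation $\tau'$. Lemma \ref{l:window}(ii) at time $\tau'$ bounds
the sum by $4n^2/(\varepsilon w)^2=4M/n^2$, and the factor $4$ can be absorbed
in $C$.

(ii) We use Lemma \ref{l:window}(ii) with $w=n^2$ for the first $n$
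generations, and (i) with $(2^in,2^iM)$ in place of $(n,M)$ for the following
dyadic blocks. The same summation with $\tau=0$ gives $r_k(x)=O^*(k^{-2})$.
\end{proof}

\section{Decomposition into cores}

Following \cite{T04}, we introduce
\[
Y_n(x)=\sum_{k<n}\frac{C_k(x)}{D_k(x)}=\sum_{k<n}Z_k(x)\rho_k(x),
\]
and we write $a_n\equiv b_n$ when $a_n-b_n$ has a finite limit. A sum without
bounds stands for the sequence of its partial sums over generations. The goal
of this section is the following description of the weights.

\begin{proposition}\label{p:cores}
Almost surely, there exist $m\ge1$, sites $z_1<\dots<z_m$ at mutual distances
at least $4$, and numbers $\alpha_1,\dots,\alpha_m\in[0,1)$ with the following
properties. Set
$p_j=\alpha_j\mathbf 1_{\{z_j-1\}}+\mathbf 1_{\{z_j\}}
+(1-\alpha_j)\mathbf 1_{\{z_j+1\}}$ and $p=\sum_jp_j$.
\begin{enumerate}
\item $Z_n(z_j\pm1)/Z_n(z_j)\to p(z_j\pm1)$, and $Z_n(x)=o(N_n)$ if
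$|x-z_j|\ge2$ for all $j$.
\item $r_n(z_j)Z_n(z_j)\to1$.
\item With $\ell_j=\log(Z_k(z_j)/Z_n(z_j))$, uniformly in $k\ge n$ as
$n\to\infty$,
\[ Y_k(x)-Y_n(x)=\sum_jp_j(x)\ell_j+o\Bigl(1+\sum_j\ell_j\Bigr). \]
\item $\Rr'\subset[z_1-2,z_m+3]$. If $m=1$ and $\alpha_1>0$, then
$\Rr'=\{z_1-2,\dots,z_1+2\}$.
\end{enumerate}
\end{proposition}

We call $\{z_j-1,z_j,z_j+1\}$ a \emph{core} and $z_j$ its \emph{center}. The
proof uses three lemmas. Put $u_k(x)=\Delta Z_k(x)/Z_k(x)$. Given $\HH_k$, its
mean is $\bar u_k(x)=\Delta Y_k(x-1)+\Delta Y_k(x+1)$, and its variance is at
most $\bar u_k(x)/Z_k(x)$.

\begin{lemma}\label{l:log}
Almost surely, the series $\sum\bar u(x)^2$, $\sum\bar u(x)/Z(x)$ and
$\sum u(x)^2$ are finite, and
\begin{equation}\label{e:log}
\log Z_n(x)\equiv Y_n(x-1)+Y_n(x+1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:lln}, $(\Delta Y_k(y))^2=O(P_{k+1}\rho_k(y))$, which is summable by
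\eqref{e:sum}. This deals with the first series. When $\bar u\le1$, the
conditional mean of $u\wedge1\ge u-u^2/4$ is at least $\bar u/2$. Since
$\sum(u\wedge1)/Z\le2\sum(1/Z_k-1/Z_{k+1})\le2$, the second series is finite.
It follows that $\sum u^2<\infty$ and that $\sum(u-\bar u)$ converges, which
gives \eqref{e:log}.
\end{proof}

The next lemma allows us to pass from one clock to its neighbor.

\begin{lemma}\label{l:exch}
Almost surely, the following holds. Let $(g_k)$ be a finite product of factors
$h_k^{\pm1}$, where each $(h_k)$ is non-decreasing and $1\le h_k=O(k^3)$. If
$g_k=O\bigl(Z_k(x)\wedge Z_k(x+1)+k^{3/2}\bigr)$, then
$\sum g\rho(x)\equiv\sum g\rho(x+1)$.
\end{lemma}

\begin{proof}
Split a block $[n,2n]$ at the first time when
$Z_k(x)\wedge Z_k(x+1)\ge n^{3/2}$. Before this time $g_k=O(n^{3/2})$, and the
contribution to either sum is $O(n^{-1/2+\delta})$ by Proposition
\ref{p:clock}. Afterwards, the terms of the difference are
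$(g_k/c_k(x))\Delta\Phi_k(x)$. The sequence $g_k/c_k(x)$ is then $O(n^{-3/2})$.
Its logarithm has total variation $O(\log n)$, so it has total variation
$O(n^{-3/2}\log n)$. Since $\Phi_k(x)=O(n^{1+\delta})$, summation by parts
bounds all partial sums over the block by $O(n^{-1/2+2\delta})$. These bounds
are summable over dyadic $n$.
\end{proof}

Set $f_n(x)=1+J_n(x,x+1)$ and $E_n(x)=\sum_{k<n}f_k(x)\rho_k(x)$. We have
$f_n(x)\le Z_n(x+1)$, and Lemma \ref{l:basic} gives
\begin{equation}\label{e:Zf}
Z_k(x)=f_k(x-1)+f_k(x)+O^*(k).
\end{equation}
Lemma \ref{l:exch} shows that $E(x)\equiv\sum f(x)\rho(x+1)$. Together with
\eqref{e:sum} and \eqref{e:log}, this yields
\begin{equation}\label{e:E}
Y(x)\equiv E(x-1)+E(x),\qquad \log Z(x)\equiv E(x-2)+E(x-1)+E(x)+E(x+1).
\end{equation}
We say that edge $x$ is \emph{active} if $E_\infty(x)=\infty$. The following
lemma describes a maximal block of active edges. In its statement, the labels
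have been shifted.

\begin{lemma}\label{l:block}
Almost surely, if edge $1$ is active and edge $0$ is not, then edge $2$ is
active and edge $4$ is not. Moreover $Z_k(2)\ge k^{1.9}$ for large $k$, and
there is $\alpha\in[0,1)$ such that
\[ \bigl(f(0),f(1),f(2),f(3)\bigr)/Z(2)\to(0,\alpha,1-\alpha,0). \]
We have $E(x)\equiv\sum f(x)\rho(2)$ for $x=1,2,3$, and edge $3$ is inactive if
$\alpha>0$.
\end{lemma}

\begin{proof}
By \eqref{e:E}, $\log(Z(3)/Z(2))\equiv E(4)$. Hence $Z(3)/Z(2)$ has a limit
$\lambda\in(0,\infty]$, which is finite if and only if edge $4$ is inactive. In
particular, $w=f(1)/Z(3)$ is bounded.

By parity, $f(1)$ and $Z(3)$ never change at the same step. So
\[ \Delta w=\frac{\Delta f(1)}{Z(3)}-w\,\frac{u(3)}{1+u(3)} . \]
The conditional variance of the first term is $O(\bar u(2)/Z(2))$. By Lemma
\ref{l:log}, we may therefore replace the increments by their conditional
means:
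\[
w\equiv\sum\frac{Z(2)}{Z(3)}Z(1)\rho(1)-\sum wZ(2)\rho(2)-\sum w\,\Delta Y(4).
\]
In the first sum, substitute $Z(1)=f(0)+f(1)+O(k^{3/2})$. The terms with $f(0)$
are summable because edge $0$ is inactive, and the error terms are summable by
\eqref{e:sum}. The terms with $f(1)$ cancel the second sum, by Lemma
\ref{l:exch} with $g=wZ(2)$. Thus $w\equiv-\sum w\,\Delta Y(4)$. Since $w\ge0$,
we conclude that
\begin{equation}\label{e:w}
w\text{ converges}\qquad\text{and}\qquad\sum w\,\Delta Y(4)<\infty .
\end{equation}

Suppose that $\lambda>1$. By \eqref{e:Zf}, there is $\eta>0$ such that
$Z(4)\ge f(3)\ge\eta Z(3)-O(k^{3/2})$. Then \eqref{e:w} and \eqref{e:sum} give
$\sum f(1)\rho(4)<\infty$. We also have $f(1)=O(Z(y)+k^{3/2})$ for
$y=1,\dots,4$. Three applications of Lemma \ref{l:exch} now show that edge $1$
is inactive, which is a contradiction. So $\lambda\le1$, and edge $4$ is
inactive.

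As $Z(2)$ and $Z(3)$ are comparable, $f(1)$, $f(2)$ and $f(3)$ are
$O(Z(2)+k^{3/2})$. Lemma \ref{l:exch} gives $E(x)\equiv\sum f(x)\rho(2)$ for
$x=1,2,3$, whence
\begin{equation}\label{e:Z2}
\log Z(2)\equiv\sum\bigl(f(1)+f(2)+f(3)\bigr)\rho(2).
\end{equation}
Let $n'$ be the first time at which $Z(2)$ reaches $2Z_n(2)$. By \eqref{e:Z2},
there is $\eta>0$ such that $\sum_{n\le k<n'}\rho_k(2)\ge\eta/Z_n(2)$ for large
$n$. This has two consequences. First, $Z_n(2)\ge\eta/r_n(2)\ge n^{1.9}$.
Second, the sequence $g=f(0)\wedge Z(2)$ is non-decreasing and satisfies
$\sum g\rho(2)\equiv\sum g\rho(1)<\infty$, so that $f(0)/Z(2)\to0$.

By \eqref{e:w} and \eqref{e:Zf}, the ratios of $f(1)$, $f(2)$, $f(3)$ to $Z(2)$
converge to $\alpha$, $1-\alpha$ and $\alpha'=\lambda-1+\alpha$, for some
$\alpha\in[0,1]$. Note that $0\le\alpha'\le\alpha$, and that
$Y_\infty(2)=\infty$. If $\alpha>0$, then \eqref{e:w} gives
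$Y_\infty(4)<\infty$. In that case edge $3$ is inactive, which forces
$\alpha'=0$. So $\alpha'=0$ in all cases. Finally $1-\alpha=\lambda>0$, and
edge $2$ is active.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cores}]
By Lemma \ref{l:range} and \eqref{e:E}, the set of active edges is finite and
non-empty. By Lemma \ref{l:block}, it is a union of blocks $\{z-1,z\}$ or
$\{z-1,z,z+1\}$, and in either case edge $z+2$ is inactive. We take these sites
$z$ as centers. They are at least $4$ apart, and (iv) follows from \eqref{e:E}.

The first part of (i) follows from Lemma \ref{l:block} and \eqref{e:Zf}. For
the second, it remains to check that $f_n(x)=o(N_n)$ for an inactive edge $x$.
Suppose that $f_n(x)\ge\varepsilon N_n$ for a large $n$, and let $n_0$ be the
first time at which $f(x)\ge\varepsilon N_n/2$. By Lemma \ref{l:basic},
$\sum_{n_0\le k<n}c_k(x)\rho_k(x)\ge\varepsilon N_n/3$. Since
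$c_k(x)\le(N_n+1)^2$, we get $E_n(x)-E_{n_0}(x)\ge\varepsilon^2/7$. This can
happen only for finitely many $n$.

By \eqref{e:Z2}, $Y_k(z_j)-Y_n(z_j)=\ell_j+o(1+\ell_j)$. This gives (ii),
because $r_n(z_j)=\sum_{k\ge n}\Delta Y_k(z_j)/Z_k(z_j)$ and
$\Delta Y_k(z_j)\to0$. By Lemma \ref{l:block}, the increments of $E(z_j-1)$,
$E(z_j)$ and $E(z_j+1)$ between $n$ and $k$ are $\alpha_j\ell_j$,
$(1-\alpha_j)\ell_j$ and $0$, up to $o(1+\ell_j)$. All other $E(x)$ converge,
so (iii) follows from \eqref{e:E}.
\end{proof}

We record some consequences for later use. By (ii) and Proposition
\ref{p:clock}, the ratios between $Z_k(z_j)$, $N_k$ and $k^2$ are $k^{o(1)}$
almost surely, and they are bounded by $\Xi_n(k/n)^\delta$ for $k\ge n$. With
(iii) and \eqref{e:log}, this gives
\begin{equation}\label{e:expo}
\frac{\log Z_n(x)}{\log N_n}\to p(x-1)+p(x+1).
\end{equation}
Next, let $n\le k\le k'\le2k$, and write $\|g\|$ for the maximum of $|g|$ on
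$[k,k']$ plus its total variation there. If $A_k=O^*(k)$, then summation by
parts gives
\begin{equation}\label{e:abel}
\Bigl|\sum_{k\le j<k'}g_j\Delta A_j\Bigr|\le\Xi_n\,k\,(k/n)^\delta\,\|g\| .
\end{equation}
By (iii), each $\log Z(x)$ increases by at most $C\log(\Xi_n(k/n)^\delta)$ on
$[k,k']$. Suppose that $g$ is a product of integer powers of $N$ and of
polynomials with positive coefficients in the weights. Then $\|g\|$ can be
replaced by $\max g$ in \eqref{e:abel}. We always apply \eqref{e:abel} on
dyadic blocks, and add up the resulting bounds.

\section{Non-degeneracy of a single core}

A single core with $\alpha_1=0$ corresponds to localization on six sites. We
show that the fluctuations of the jumps prevent this.

\begin{proposition}\label{p:six}
Almost surely, $\alpha_1>0$ on the event $\{m=1\}$.
\end{proposition}

\begin{proof}
Fix a site, shift the labels so that it is called $2$, and work on the event
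$\Ee=\{m=1,\ z_1=2,\ \alpha_1=0\}$. Then $Z(2)\sim Z(3)\sim N/2$. By
\eqref{e:expo}, $Z(0)$ and $Z(5)$ are $N^{o(1)}$. Set
\[
W=\frac{Z(1)-Z(4)}{Z(3)},\qquad a=\frac{Z(1)+Z(4)}{Z(3)},\qquad
s_n=\Bigl(\frac{a_n}{Z_n(3)}\Bigr)^{1/2}.
\]
Both $W$ and $a$ tend to $0$. By \eqref{e:log} and Proposition
\ref{p:cores}(iii), the logarithms of $Z(1)/Z(3)$ and $Z(4)/Z(3)$ vary by
$o(1+\ell_1)$ between $n$ and $k$. In particular $s_n=N_n^{-1/2+o(1)}$. As
$a_n\to0$, any quantity bounded by $\Xi_na_n/n$ is $o(s_n)$ in probability.

We sum over $k\ge n$ the identity
\[
\Delta W=\frac1{1+u(3)}\Bigl(\frac{\Delta Z(1)-\Delta Z(4)}{Z(3)}-Wu(3)\Bigr).
\]
Since $u_k(3)\le\Xi_n(k/n)^\delta/k$, removing the first factor costs at most
$\Xi_na_n/n$. Replacing $Wu(3)$ by $W\bar u(3)$ has the same cost, by
\eqref{e:abel} and Lemma \ref{l:basic}. The jumps from $0$ to $1$ and from $5$
to $4$ contribute $N_n^{-1+o(1)}$, by \eqref{e:lln}. What remains is the
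increment of the martingale $M$ which is obtained by compensating
$(\Delta J(2,1)-\Delta J(3,4))/Z(3)$, plus the drift
\begin{multline*}
\frac{Z(4)}{Z(3)}\Bigl(Z(2)\rho(2)-Z(3)\rho(3)-(Z(1)-Z(4))\rho(4)\Bigr)\\
=\frac{Z(4)}{Z(3)^2}\Delta\Phi(2)+\frac{Z(1)-Z(4)}{Z(3)^2}\Delta\Phi(3)
+\frac{Z(4)}{Z(3)}\bigl(Z(2)+Z(4)-Z(1)-Z(3)\bigr)\rho(3).
\end{multline*}
By \eqref{e:Zf}, the last bracket is $O^*(k)+N^{o(1)}$. So \eqref{e:abel} and
Proposition \ref{p:clock} bound the total drift by $\Xi_na_n/n$. As
$W_\infty=0$, we have shown that
\begin{equation}\label{e:res6}
(M_\infty-M_n+W_n)/s_n\to0\qquad\text{in probability on }\Ee .
\end{equation}

The predictable variation of $M$ after time $n$ is
\[
(1+o(1))\sum_{k\ge n}\frac{Z(1)\Delta Y(2)+Z(4)\Delta Y(3)}{Z(3)^2}
=(1+o(1))s_n^2 ,
\]
by Proposition \ref{p:cores}(iii). Now reveal the jumps after time $n$ one at a
time. Let $M'$ be the final value of $(M-M_n)/s_n$, stopped when its predictable
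variation exceeds $2$, and let $V'$ be this variation at the end. The
increments are bounded by $1/(Z_n(3)s_n)$, which is $\FF_n$-measurable and
tends to $0$ on $\Ee$. The usual exponential martingale therefore gives
$\EE[\exp(\mathrm iM'+V'/2)\mid\FF_n]\to1$ on $\Ee$. On the other hand,
$\PP[\Ee\mid\FF_n]\to\mathbf 1_\Ee$ and $V'\to1$ on $\Ee$. By \eqref{e:res6},
the modulus of the same conditional expectation tends to $\e^{1/2}$ in
probability on $\Ee$. Hence $\PP[\Ee]=0$.
\end{proof}

\section{Uniqueness of the core}

It remains to prove the following.

\begin{proposition}\label{p:one}
Almost surely, $m=1$.
\end{proposition}

Fix $L$, an integer $m\ge2$ and sites $z_1<\dots<z_m$. Let $\Ee$ be the event
that $\zeta_L=\infty$ and that these sites are exactly the centers. Throughout
this section, estimates and limits in probability are understood on $\Ee$. We
call edge $x$ \emph{inner} if $z_1\le x<z_m$, and set
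\[
\kappa_n=\min_{x\text{ inner}}c_n(x),\qquad\nu_n=n^3/\kappa_n .
\]
Roughly speaking, $1/\nu_n$ is the number of particles per generation which
cross the weakest inner edge. The first lemma states that cores cannot coexist
unless this number is large.

\begin{lemma}\label{l:fast}
We have $\nu_n\to0$ in probability.
\end{lemma}

\begin{proof}
Let $B_n$ be the event that, for some $k'\ge k\ge n$, either
$r_k(z_j)Z_k(z_j)\le1/2$ for some $j$, or some inner edge $x$ satisfies
\[
\log\frac{c_{k'}(x)}{c_k(x)}>1+3\sum_j\log\frac{Z_{k'}(z_j)}{Z_k(z_j)} .
\]
Proposition \ref{p:cores} and \eqref{e:log} show that $\PP[\Ee\cap B_n]\to0$.

Suppose that the claim fails. Then for some $K$, the probability of
$\Ee\cap\{\kappa_{2n}\le Kn^3\}$ stays bounded away from $0$ along a
subsequence. Given $\eta\in(0,1)$, let $\tau$ be the first generation $k\ge n$
with $Z_k(X^*_k)\ge\eta n^2$. Let $A_n\in\FF_\tau$ be the event that
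\[
\tau<2n\wedge\zeta_L,\quad\kappa_\tau\le Kn^3,\quad N_\tau\le n^2/\eta,\quad
P_\tau\le n/\eta,\quad\min_jZ_\tau(z_j)\ge\eta n^2 .
\]
By Lemma \ref{l:window}(i) and tightness, we can fix $\eta$ so that
$\PP[\Ee\cap A_n]$ also stays bounded away from $0$. We show that, on $A_n$ and
for large $n$, $\PP[\Ee^c\cup B_n\mid\FF_\tau]$ is bounded below by a positive
constant. This contradicts L\'evy's zero--one law.

On $A_n$, choose an inner edge $e$ with $c_\tau(e)\le Kn^3$, and a center
$z\in\{z_1,z_m\}$ which $e$ separates from $X^*_\tau$. We shall fix a large
constant $\Lambda\ge2/\eta$, then a small $\varepsilon$, then a large
$\Lambda'$. Let $\tau'$ be the first generation by which $\Tt^*$ has at least
$\Lambda n^2$ vertices. Let $G$ be the following event, which concerns only the
tree:
\begin{enumerate}[label=(\alph*)]
\item $\tau'\le\tau+\varepsilon n$;
\item the normal particles of generation $\tau$ have at most $n^2$ descendants
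in all;
\item $P_k\le\Lambda'n$ for $\tau\le k\le\tau+\varepsilon n$.
\end{enumerate}
By (K3), with probability bounded below, $P^*_k\ge5\Lambda n/\varepsilon$ at
$k=\tau+\lfloor\varepsilon n/2\rfloor$. By (K2), $P^*$ then stays above half of
this value with probability at least $1/2$, which implies (a). Using (K4) for
(b) and (K1) for (c), we find $\Lambda'$ and $\delta_1>0$ such that
$\PP[G\mid\FF_\tau]\ge\delta_1$.

On $G$, we have $N_{\tau'}<4\Lambda n^2$. Outside $B_n$, it follows that
$c_k(e)\le K'n^3$ for $k\le\tau'$, where $K'=3K(4\Lambda/\eta)^{3m}$. Condition
on a tree in $G$, and consider a vertex of $\Tt^*$ in generation $k\le\tau'$.
We apply Lemma \ref{l:line} to its ancestral line with $x=z$, noting that
$h_k(z)\ge1/c_k(e)$. The probability that this vertex is at $z$, with
$c_k(e)\le K'n^3$ and $k<\zeta_L$, is thus at most $K'L\varepsilon/\eta^2$.
There are at most $2\Lambda n^2$ such vertices to consider. For small
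$\varepsilon$, at most $n^2$ of them have this property, with probability at
least $1/2$. So with probability at least $\delta_1/2$, either
$\Ee^c\cup B_n$ occurs, or $G$ occurs together with $\zeta_L=\infty$ and
$Z_{\tau'}(z)\le4n^2/\eta$.

Put $w=\Lambda n^2/(4L+2)$. Let $\tau''$ be the first generation $k\ge\tau$ at
which $Z_k(z)\le4n^2/\eta$, $P_k\le\Lambda'n$, and at least half of the
particles of $\Tt^*$ occupy sites of weight at least $w$. The sites of $[-L,L]$
receive fewer than $\Lambda n^2/2$ visits while their weights are below $w$.
Hence $\tau''\le\tau'$ in the second alternative above. We may therefore assume
that $\PP[\tau''<\infty\mid\FF_\tau]\ge\delta_1/4$.

Given $\tau''<\infty$, three events now occur in succession with probabilities
bounded below. First, $\tau''$ does not depend on the marks after time $\tau$,
so by (K2) the spine is at a site of weight at least $w$ at time $\tau''$ with
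probability at least $1/2$. Second, by (K4), the normal particles of generation
$\tau''$ may have at most $\eta^3n^2/(16L)$ descendants in all. On
$\{\zeta_L=\infty\}$ we have $\pi_k(z)\ge\eta^2n^4/L$, so these contribute at
most $\eta/(16n^2)$ to $r_{\tau''}(z)$. Third, we apply Proposition
\ref{p:clock}(ii) at time $\tau''$. With probability at least $1/2$, either
$\zeta_L<\infty$, or the descendants of the special particle contribute at most
$M/w$, where $M$ depends only on $\mu$ and $L$. We fix $\Lambda$ so that
$M/w\le\eta/(16n^2)$. On these three events, either $\zeta_L<\infty$ or
$r_{\tau''}(z)Z_{\tau''}(z)\le1/2$. In both cases $\Ee^c\cup B_n$ occurs.
\end{proof}

We next show that the cores grow at the same pace for a long time. Let
$I=[z_1-2,z_m+3]$, and for $k\ge n$ set
\[
v_k=\bigl(Z_k(x)/N_k\bigr)_{x\in I},\qquad v^*=p/(2m),\qquad
t_k=\log(N_k/N_n).
\]
Define $T$ by $\e^T=\nu_n^{-6/5}$, and let $k_T$ be the first $k\ge n$ with
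$t_k\ge T$. Recall that $\e^{t_k}$ and $(k/n)^2$ agree up to a factor
$\Xi_n(k/n)^\delta$. Note also that $n\nu_n\to\infty$ in probability, because
$\kappa_n\le c_n(z_1+1)=o(N_n^2)$.

\begin{lemma}\label{l:sync}
For every inner edge $x$ and all $k\ge n$,
\begin{equation}\label{e:growth}
c_k(x)\ge\Xi_n^{-1}c_n(x)(k/n)^{2.9}.
\end{equation}
Moreover $\max_{n\le k\le k_T}|v_k-v^*|\to0$ in probability. With probability
tending to $1$, the ratio $c_k(x)/c_n(x)$ is at least $\e^{t_k}/2$ for all
$k\ge n$, and at most $2\e^{3t_k}$ for $n\le k\le k_T$.
\end{lemma}

\begin{proof}
By \eqref{e:expo}, $\log c_k(x)/\log N_k$ tends to
$b=p(x-1)+p(x)+p(x+1)+p(x+2)$. Clearly $b\le2$, and Lemma \ref{l:fast} forces
$b\ge3/2$. Now \eqref{e:growth} follows from \eqref{e:log} and Proposition
\ref{p:cores}(iii). By \eqref{e:Phi},
\begin{equation}\label{e:lag}
r_k(z_i)-r_k(z_j)=\sum_{z_i\le x<z_j}\ \sum_{k'\ge k}
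\frac{\Delta\Phi_{k'}(x)}{c_{k'}(x)}\qquad(i<j).
\end{equation}
Thus \eqref{e:abel} and \eqref{e:growth} give
$N_k|r_k(z_i)-r_k(z_j)|\le\Xi_n\nu_n\e^{t_k/2}$. For $k\le k_T$, this is at
most $\Xi_n\nu_n^{2/5}$. By Proposition \ref{p:cores}(i) and (ii), the weights
$Z_k(z_j)$ are then all equivalent to $N_k/(2m)$, which proves the second
claim. For $k\le k_T$, we deduce that
$\log(c_k(x)/c_n(x))=bt_k+o(1+t_k)$. For $k>k_T$, the lower bound follows from
\eqref{e:growth}, since $T\to\infty$ in probability.
\end{proof}

The natural size of the fluctuations in \eqref{e:lag} at time $n$ is
$n/\kappa_n$. The following lemma is the key step. It shows that on $\Ee$, the
time left on the clock of a center is determined by the past with a better
accuracy than this.

\begin{lemma}\label{l:two}
Consider two copies of the process which coincide up to generation $n$ and are
conditionally independent given $\FF_n$. On the event that $\Ee$ occurs for
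both, for $z\in\{z_1,z_m\}$,
\[ \frac{\kappa_n}n\bigl(r_n(z)-r'_n(z)\bigr)\to0\qquad\text{in probability.} \]
\end{lemma}

\begin{proof}
Primes refer to the second copy, and $v^*$ to the first. The limit $v^*$ can be
approximated in probability by $\FF_n$-measurable variables, so the limits of
the two copies are close. By Lemma \ref{l:sync}, there is a random sequence
$\varepsilon_n\to0$ in probability such that, in both copies,
\[
\max_{n\le k\le k_T}|v_k-v^*|+\frac1{n\nu_n}+\nu_n^{1/5}\le\varepsilon_n .
\]
The proof has three steps.

\emph{An approximate differential equation.} For large $n$, no site outside $I$
is visited any more. Put $\Pi_k=\pi_k(I)$ and $\bar\rho_k=\Delta N_k/\Pi_k$,
which is the average of $\rho_k$ over $I$ with weights $\pi_k$. For an edge $e$
of $I$, let $I_{x,e}$ be the part of $I$ which $e$ separates from $x$. By
\eqref{e:Phi},
\begin{equation}\label{e:bar}
\rho_k(x)-\bar\rho_k=\sum_e\pm\frac{\pi_k(I_{x,e})}{\Pi_k\,c_k(e)}\,
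\Delta\Phi_k(e).
\end{equation}
There are five edges $e$ which are not inner. For each of them, the part of $I$
on the side away from the centers has $\pi_k$-measure at most $\Xi_nc_k(e)$,
for $n\le k\le k_T$. Indeed, the weights outside $I$ are bounded, and the
weights of $z_1$, $z_m$ and $z_m+1$ are of order $N_k$. After multiplication by
$\pi_k(x)$, the coefficient in \eqref{e:bar} is therefore at most $\Xi_n$ for
such an edge. For an inner edge, it is at most $\pi_k(x)/c_k(e)$.

By Lemma \ref{l:basic}, $Z_k(x)=\sum_{j<k}\pi_j(x)\rho_j(x)+O^*(k)$. Moreover
$\pi_j(x)/\Pi_j=F_x(v_j)$ up to an error $\Xi_n/N_j$, where
\[
F_x(v)=\frac{v(x)\,\mathsf Av(x)}{H(v)},\qquad H(v)=\langle v,\mathsf Av\rangle,
\]
and $\mathsf A$ is the adjacency matrix of $I$. Set $v(t)=v_k$ for
$t_k\le t<t_{k+1}$, and note that $t_{k+1}-t_k\le\Xi_n/n$. Combining
\eqref{e:bar}, \eqref{e:abel} and \eqref{e:growth}, we obtain for $t\le T$
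\begin{equation}\label{e:ode}
\e^t\bigl(v(t)-\omega(t)\bigr)=v(0)+\int_0^t\e^sF(v(s))\,\dd s,
\qquad
|\omega_x(t)|\le\Xi_n\Bigl(\nu_n\e^{t/2}\max_{s\le T}v_x(s)+\frac1n\Bigr).
\end{equation}
Thus $|\omega(t)|\le\Xi_n\nu_n\e^{t/2}$. The coordinates $x$ with $v^*(x)=0$
satisfy this bound with an extra factor $\varepsilon_n$.

\emph{Comparison of the copies.} Put $W=(v-\omega)-(v'-\omega')$. Then $W(0)=0$
and $\dot W=F(v)-F(v')-W$. With $\mathsf B=DF(v^*)-\mathrm{Id}$, this reads
\[
\dot W=\mathsf BW+g,\qquad|g(t)|\le C\varepsilon_n|W(t)|+\Xi_n\nu_n\e^{t/2}.
\]
If $v^*(x)=0$, then $\beta(x)=\mathsf Av^*(x)/H(v^*)=p(x-1)+p(x+1)$ is less
than $2$, because all $\alpha_j$ are less than $1$. Choose $\gamma\in(9/10,1)$
which exceeds all these $\beta(x)-1$, and which is not the real part of an
eigenvalue of $\mathsf B$. Write $\|W\|_\gamma=\sup_{t\le T}\e^{-\gamma t}|W(t)|$.
We integrate the equation forwards from $0$ on the spectral subspace of
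$\mathsf B$ with real parts less than $\gamma$, and backwards from $T$ on the
complementary one. This gives
\[
\|W\|_\gamma\le C'\bigl(\|g\|_\gamma+\e^{-\gamma T}|W(T)|\bigr),
\]
where $C'$ depends only on $v^*$. Since $\e^{-\gamma T}\le\nu_n$, it follows
that $\|W\|_\gamma\le\Xi_n\nu_n$, and so
\begin{equation}\label{e:all}
|v(t)-v'(t)|\le\Xi_n\nu_n\e^{\gamma t}\qquad(t\le T).
\end{equation}
If $v^*(x)=0$, then
$F_x(v)-F_x(v')=\beta(x)(v_x-v'_x)+O(\varepsilon_n|v-v'|)$. Hence
$\dot W_x-(\beta(x)-1)W_x$ is bounded by $\Xi_n\varepsilon_n\nu_n\e^{\gamma t}$,
and integrating yields
\begin{equation}\label{e:light}
|v_x(t)-v'_x(t)|\le\Xi_n\varepsilon_n\nu_n\e^{\gamma t}\qquad(t\le T).
\end{equation}

\emph{The time left on the clock.} Let $U=Z(z-1)+Z(z)+Z(z+1)$ be the weight of
the core. A direct computation gives
$2\pi(\{z-1,z,z+1\})/U^2=1-\Gamma(v)$, where
\[
\Gamma(v)=\frac{(v_z-v_{z-1}-v_{z+1})^2-2v_{z-2}v_{z-1}-2v_{z+1}v_{z+2}}
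{(v_{z-1}+v_z+v_{z+1})^2}.
\]
At $v^*$, the function $\Gamma$ vanishes, and so do all its partial
derivatives, except possibly those in the directions $z\pm2$. Note that
$v^*(z\pm2)=0$.

Up to the increment of an $O^*(k)$ sequence, $\Delta U$ is the sum of
$\pi(x)\rho(x)$ over the core. Also, $\pi(z\pm1)(\rho(z\pm1)-\rho(z))$ is a
bounded multiple, by the factor $\mp D(z\pm1)/Z(z)$, of the increment of $\Phi$
on the corresponding edge. So \eqref{e:abel} gives
\[
\Bigl|\frac2{U_n}-\frac2{U_{k_T}}
-\sum_{n\le k<k_T}\bigl(1-\Gamma(v_k)\bigr)\rho_k(z)\Bigr|\le\Xi_nn^{-3}.
\]
Both $r_{k_T}(z)$ and $1/U_{k_T}$ are at most $\Xi_n\nu_n^{6/5}/N_n$. Next, we
use \eqref{e:bar} to replace $\rho_k(z)$ by $\bar\rho_k$ in
$\sum\Gamma(v_k)\rho_k(z)$. On each dyadic block before $k_T$, we have
$\|\Gamma(v)\|\le\Xi_n\varepsilon_n(k/n)^\delta$, by the properties of $\Gamma$
just noted. By \eqref{e:abel} and \eqref{e:growth}, the replacement thus costs
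at most $\Xi_n\varepsilon_nn/\kappa_n$. Since $n/\kappa_n=\nu_n/n^2$, we arrive
at
\[
\Bigl|r_n(z)-\frac2{U_n}-\frac1{N_n}\int_0^T\e^{-t}\,
\frac{\Gamma(v(t))}{H(v(t))}\,\dd t\Bigr|\le\Xi_n\varepsilon_n\frac n{\kappa_n}.
\]
The same holds for the second copy, with the same $U_n$, $N_n$ and $T$. By
\eqref{e:all} and \eqref{e:light}, the two values of $\Gamma/H$ differ by at
most $\Xi_n\varepsilon_n\nu_n\e^{\gamma t}$. As $\gamma<1$, the claim follows.
\end{proof}

We can now contradict Lemma \ref{l:two} by perturbing the branching.

\begin{proof}[Proof of Proposition \ref{p:one}]
It is enough to show that $\PP[\Ee]=0$; suppose the contrary. For $C_0$ large,
the events
\[
A_n=\bigl\{\PP[\Ee\mid\FF_n]\ge1/2,\ n^2/C_0\le N_n\le C_0n^2,\
P_n\le C_0n\bigr\}
\]
have probability bounded away from $0$ for large $n$, and
$\PP[A_n\setminus\Ee]\to0$.

Fix $K\ge0$, and let $\psi(j)=\mu(0)-\Ind{j=0}$. Under $\mu$, this function has
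mean $0$, and $\sum_jj\psi(j)\mu(j)=\mu(0)>0$. Define a law $\QQ$, which
depends on $n$ and $K$, as follows. In breadth-first order from generation $n$
on, the first $n^2$ normal particles located at $z_1$ have offspring law
$(1-K\psi/n)\mu$. The first $n^2$ normal particles located at $z_m$ have
offspring law $(1+K\psi/n)\mu$. Everything else is unchanged. Then $\QQ=\PP$ on
$\FF_n$, and the conditional second moment of $\dd\QQ/\dd\PP$ is at most
$(1+K^2/n^2)^{2n^2}\le\e^{2K^2}$. Consequently, events whose probability tends
to $0$ under $\PP$ keep this property under $\QQ$. In particular, Lemma
\ref{l:sync} holds under $\QQ$, and Lemma \ref{l:two} holds when the second
copy has law $\QQ$.

We work under $\QQ[\,\cdot\mid A_n]$. In what follows, constants do not depend
on $K$, and $n$ is large in terms of $K$. Let $V_k(z)$ be the number of
particles with a modified law at $z$ in generations $n$ to $k-1$. For a set $B$
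of sites, decompose
\[
\sum_{n\le j<k}\bigl(C_j(B)-P_j(B)\bigr)=M_k(B)+S_k(B)+\Theta_k(B).
\]
Here $M_k(B)$ is the centered contribution of the normal particles,
$S_k(B)\ge0$ is the contribution of the spine, and
\[
\Theta_k(B)=\frac{K\mu(0)}n\bigl(V_k(z_m)\Ind{z_m\in B}
-V_k(z_1)\Ind{z_1\in B}\bigr).
\]
By Lemma \ref{l:sync}, $z_1$ and $z_m$ are visited at the same pace. More
precisely, $\sup_k|V_k(z_1)-V_k(z_m)|=o(n^2)$ in probability, and with
probability tending to $1$, both reach $n^2$ while $\e^{t_k}\le1+3mC_0$. Thus
$\Theta_k(\ZZ)=o(n)$, uniformly in $k$.

Put $\omega_k=N_k^{3/5}n^{-1/5}$, which is at least a constant times
$\sqrt{N_k}$. Consider the martingales $M_k(B)$, for $B=\ZZ$ and
$B=(-\infty,x]$ with $x$ inner, and the compensated numbers of jumps across
inner edges since time $n$. Each particle adds a bounded amount to their
variances. We enumerate the particles and apply Doob's inequality on dyadic
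blocks. With probability at least $9/10$, all these martingales are then
bounded by $C\omega_k$ for all $k\ge n$.

By the law of large numbers, $S_k(\ZZ)=\sigma^2(k-n)+o(k)$, uniformly in
$k\ge n$. Since $P_k-P_n=M_k(\ZZ)+S_k(\ZZ)+\Theta_k(\ZZ)$, we get
$P_k=\sigma^2(k-n)+o(k)+O(\omega_k)$. For $k\ge2n$, summing over generations
gives $k^2\le C(N_k+k\omega_k)$, and so $k\le C\omega_k$. Hence $P_k$ and
$S_k(\ZZ)$ are at most $C\omega_k$. By \eqref{e:cons}, every inner edge $x$
satisfies
\[
\Bigl|\Phi_k(x)-\Phi_n(x)+\frac{K\mu(0)}nV_k(z_1)\Bigr|\le C\omega_k
\qquad(k\ge n).
\]

We insert this in \eqref{e:lag} and sum by parts. By Lemma \ref{l:sync},
$\omega_{k+1}\le Cn(c_k(x)/c_n(x))^{3/5}$. The error term therefore contributes
at most
\[
C\sum_{k\ge n}\omega_{k+1}\Bigl(\frac1{c_k(x)}-\frac1{c_{k+1}(x)}\Bigr)
\le\frac{Cn}{c_n(x)} .
\]
By the same lemma, $c_k(x)\le Cc_n(x)$ as long as $V_k(z_1)<n^2$. Write
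$R_n=\sum_{x\text{ inner}}1/c_n(x)$. We have found constants $c_1,C_1>0$,
independent of $K$, such that with probability at least $3/4$,
\[
r_n(z_1)-r_n(z_m)\le(C_1-c_1K)\,nR_n .
\]
When $K=0$, that is, under $\PP$, the same argument gives
$r_n(z_1)-r_n(z_m)\ge-C_1nR_n$ with probability at least $3/4$.

Take $K=(2C_1+1)/c_1$, and consider two copies with laws $\PP$ and $\QQ$. Given
$A_n$, their values of $r_n(z_1)-r_n(z_m)$ differ by at least
$nR_n\ge n/\kappa_n$ with probability at least $1/2$. Meanwhile, $\Ee$ occurs
for both with conditional probability tending to $1$. This contradicts Lemma
\ref{l:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The range is finite by Lemma \ref{l:range}. By Propositions \ref{p:one} and
\ref{p:six}, there is a single core, and its parameter $\alpha=\alpha_1$ lies
in $(0,1)$. Take $z=z_1$. Proposition \ref{p:cores}(iv) identifies $\Rr'$,
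Proposition \ref{p:cores}(i) gives the first limit, and \eqref{e:expo} gives
the second.
\end{proof}

\end{document}
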